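\documentclass[11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt,topsep=3pt}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\numpar}[1]{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm. #1.}\ }
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\IS}{\mathbb S}\newcommand{\IE}{\mathbb E}
\newcommand{\MU}{\mathrm{MU}}\newcommand{\KU}{\mathrm{KU}}\newcommand{\ku}{\mathrm{ku}}
\newcommand{\THH}{\mathrm{THH}}\newcommand{\THHr}{\mathrm{THH}^{\mathrm{ref}}}
\newcommand{\TC}{\mathrm{TC}}\newcommand{\TCr}{\mathrm{TC}^{-,\mathrm{ref}}}
\newcommand{\Tr}{T^{\mathrm{ref}}}\newcommand{\fq}{/\!\!/}
\newcommand{\Aa}{\mathcal A}\newcommand{\Bb}{\mathcal B}\newcommand{\Dd}{\mathcal D}
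\newcommand{\Hh}{\mathcal H}\newcommand{\Oo}{\mathcal O}\newcommand{\Pp}{\mathcal P}
\newcommand{\Xx}{\mathcal X}\newcommand{\nil}{\mathrm{nil}}\newcommand{\one}{\mathbf 1}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tot}{Tot}\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\indcolim}{\text{``}colim\text{''}}

\title{Refined $\TC^-$ over complex cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meyer and Wagner computed the Efimov--Scholze refinement $\TCr(k\otimes\Q/k)$ for $k=\ku$ and $k=\KU$, and asked what happens over $\MU$ and at higher chromatic heights. We give the answer for $\MU$, for all Lubin--Tate theories, and more generally for every even $\IE_\infty$-ring in which $(p,v_1,v_2)$ is a regular sequence for all $p$.

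The homotopy ring consists of the functions near the torsion points of the Quillen formal group that satisfy an explicit growth condition. Its support is formed by the torsion points in characteristic $0$ and the non-torsion points of height one in characteristic $p$.
\end{abstract}

\tableofcontents

\section{Introduction}

The topological Hochschild homology of a $\Q$-algebra is rational, so it sees nothing modulo a prime. The refinement $\THHr$ of Efimov and Scholze removes this defect. Meyer and Wagner \cite[Theorems 1.9--1.11]{MW} computed its value on $\Q$ over $\ku$ and $\KU$, and found rings of overconvergent functions near the roots of unity. Their argument runs through $q$-de Rham cohomology and so depends on the multiplicative formal group. They leave open the case of $\MU$, which Efimov and Scholze had proposed as the next step towards $\THHr(\Q)$, and the cases of $E_n$ and $\mathrm{BP}\langle n\rangle$ \cite[\S1.2 and 1.14]{MW}.

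In this article we carry out the computation over $\MU$ and over Lubin--Tate theories of all heights. The answer is expressed in terms of the formal group law alone.

\subsection{Refined localising invariants}

\numpar{The refinement}\label{par:ref}
Let $k$ be an $\IE_\infty$-ring and let $T\colon\mathrm{Mot}^{\mathrm{loc}}_k\to\Dd$ be a symmetric monoidal colimit-preserving functor, where $\Dd$ is locally rigid with $\omega_1$-compact unit. Efimov proved that $\mathrm{Mot}^{\mathrm{loc}}_k$ is rigid \cite[Theorem 3.1]{Efi}. It follows that $T$ lifts to a symmetric monoidal colimit-preserving functor $\Tr$ with values in the nuclear objects of $\Ind(\Dd)$. For a sequence of motives with trace-class transition maps one has
\[
\Tr\bigl(\colim X_\alpha\bigr)\simeq\indcolim T(X_\alpha)
\]
\cite[1.3 and Lemma 2.16]{MW}. Taking $T=\THH(-/k)$, with values in $\Mod_k^{BS^1}$, defines $\THHr(-/k)$. If $k$ has a complex orientation $t$, then $(-)^{hS^1}$ is a symmetric monoidal equivalence from $\Mod_k^{BS^1}$ to $t$-complete $k^{hS^1}$-modules \cite[Lemma 3.2]{MW}. Under it, $\THHr$ becomes $\TCr$. The homotopy groups of the latter form an ind-object of graded modules.

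\medskip
We start from a presentation which holds over any base, including the sphere. Write $k\fq x$ for the $\IE_1$-$k$-algebra obtained by freely adjoining a nullhomotopy of $x\in\pi_0k$.

\begin{thm}[see Theorem \ref{thm:pres} and Proposition \ref{prop:fil}]\label{thm:A}
For every $f\in\pi_0k$ there is a cofibre sequence
\[
\indcolim_\alpha T(k\fq f^\alpha)^\vee\longrightarrow\one\longrightarrow\Tr(k[1/f])\,.
\]
Moreover, $\THH((k\fq f^\alpha)/k)$ has an exhaustive ascending filtration with graded pieces $k$ and $\Ind_{C_n}^{S^1}(k\otimes S^{\rho_n})$ for $n\geq1$, where $\rho_n$ is the real regular representation of $C_n$.
\end{thm}

The recipe of \cite[Theorem 1.5]{MW} has the same shape, but is applied there to Burklund's $\IE_1$-structures on Moore spectra \cite{Bur}. The free algebras are larger, but their $\THH$ is much easier to control.

\subsection{What's $\TCr(\MU\otimes\Q/\MU)$?}

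\numpar{Admissible rings}
Let $k$ be an even $\IE_\infty$-ring. Put $k_*=\pi_*k$ and $R=\pi_*k^{hS^1}=k_*[[t]]$. Let $[n]=[n](t)\in R$ be the $n$-series of the formal group law, and put $[n]!=[1][2]\cdots[n]$. For a prime $p$, let $v_1$ and $v_2$ be the coefficients of $t^p$ and $t^{p^2}$ in $[p]$.

We call $k$ \emph{admissible} if $(p,v_1,v_2)$ is a regular sequence in $k_*$ for every $p$. The quotients are allowed to vanish. Every Landweber exact even $\IE_\infty$-ring is admissible, in particular $\MU$, $\KU$, the Lubin--Tate theories $E_h$, and their tensor powers.

\numpar{Functions near the torsion points}\label{par:B}
For admissible $k$, consider the graded ring
\[
\Hh=\lim_n\,(R\otimes\Q)/[n]!\,.
\]
This is the ring of functions on the formal neighbourhood of the torsion points in characteristic $0$. For $m\geq2$ squarefree and $n,\beta\geq1$, define
\begin{align*}
J_{n,\beta}(m)&=\bigcap_{p\mid m}\ \bigcap_{i\geq0}\bigl(p,[p^i]\bigr)^{\beta\fl{n/p^i}}\subseteq R\,,\\
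\Bb_{m,\beta}&=\bigl\{(f_n)_n\in\Hh\ \big|\ J_{n,\beta}(m)\cdot f_n\subseteq R/[n]!\ \text{ for all }n\geq 1\bigr\}\,.
\end{align*}
Here $R/[n]!$ is a subring of $(R\otimes\Q)/[n]!$ by Lemma \ref{lem:reg}. The modules $\Bb_{m,\beta}$ increase with $\beta$, and with $m$ under divisibility. They do not depend on the coordinate $t$.

\begin{thm}\label{thm:main}
Let $k$ be admissible, for example $k=\MU$ or $k=E_h$. Then $\TCr(k[1/m]/k)$ and $\TCr(k\otimes\Q/k)$ are even, and
\[
\pi_*\TCr(k[1/m]/k)\cong\indcolim_\beta\Bb_{m,\beta}\,,\qquad
\pi_*\TCr(k\otimes\Q/k)\cong\indcolim_{m,\beta}\Bb_{m,\beta}
\]
as graded ind-$R$-algebras, with the multiplication induced from $\Hh$.
\end{thm}

Proposition \ref{prop:coeff} gives a version with coefficients in an arbitrary $\MU$-module. It applies to $\ku$, which is not admissible, and to $\mathrm{BP}\langle n\rangle$.

Meyer and Wagner expected the invariant over $\MU$ to see some part of the locus $0<|v_1|<1$ \cite[footnote to 1.14]{MW}. We can say which part. Points and support are defined in \ref{par:supp}.

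\begin{thm}\label{thm:supp}
Let $k$ be admissible. A point $R\to\Oo_L$ of residue characteristic $p$ lies in the support of $\TCr(k[1/p]/k)$ if and only if one of the following holds.
\begin{enumerate}
\item $L$ has characteristic $0$, and $[n]=0$ in $L$ for some $n\geq1$.
\item $L$ has characteristic $p$, and $v_1\neq0$ and $[n]\neq0$ in $L$ for all $n\geq1$.
\end{enumerate}
\end{thm}

For $k=\KU_p^\wedge$ these are the rank one points of the set $Z$ in \cite[Theorem 1.10]{MW}. At higher height something new happens. In characteristic $p$, a formal group of height one over $\Oo_L$ can have non-zero torsion points, and these are missing from the support.

\numpar{Relation to earlier work}
Computing $\Tr$ by dualising an idempotent pro-algebra is the method of Efimov and Scholze, as formalised in \cite[\S2]{MW}. The algebras $k\fq x$ are simple deformed tensor algebras; such algebras are also used in \cite{Efi}.

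Two further ideas come from \cite[\S3]{MW}. One is to add a variable in order to remove torsion. The other is to look for generators that are $\alpha$-th powers divided by products of cyclotomic polynomials. In \cite[Lemma 3.16]{MW} the numerators are built from the Frobenius lift $q\mapsto q^p$, which has no analogue for a general formal group. We obtain them from Theorem \ref{thm:A} instead. Our variable is the one used for Breuil--Kisin cohomology in \cite[\S11]{BMS}.

The ring $\Hh$ is modelled on Habiro's completion \cite{Hab}, and factorials attached to a formal group law are studied in \cite{DM}. Other work on refined invariants \cite[\S12]{Efi}, \cite{Mats} concerns ordinary base rings. We know of no earlier computation for a base of height at least two.

\subsection{Towards the sphere}

One would most like to know $\THHr(\Q)$ over $\IS$, and we only get part of the way. Theorem \ref{thm:A} presents it as an ind-object of duals of explicitly filtered spectra. Each term satisfies descent along $\IS\to\MU$, and Theorem \ref{thm:main} applies in every cosimplicial degree.

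Over the $E_h$-local sphere, for any $h$, this yields a convergent spectral sequence (Corollary \ref{cor:descent}). Over $\IS$ itself we do not prove that the colimit commutes with the totalisation, and we do not compute the homotopy groups. In particular, we do not know whether $\THHr(\Q)$ vanishes after tensoring with a finite spectrum of type $2$, as Corollary \ref{cor:units} suggests.

\subsection{Overview of this article}

We prove Theorem \ref{thm:A} in \S\ref{sec:pres}. In \S\ref{sec:comp} we use it to describe $\pi_*\TC^-((k\fq m^\alpha)/k)$ as a completed module of fractions. We find generators of this module, compare them with the ideals $J_{n,\beta}(m)$, and dualise to obtain Theorem \ref{thm:main}. Support and descent are treated in \S\ref{sec:geom}.

\numpar{Notation and conventions}
We write $X^\vee$ for the internal Hom into the unit, and $M_\Q$ for $M\otimes\Q$. The relation $u\doteq w$ means equality up to a unit. Modules over $R$ are graded and shifts are suppressed, except that we forget the grading when we localise at prime ideals or consider points. For $y\in\pi_0k$, the \emph{norm} $N_n(y)\in\pi_0k^{hC_n}$ is the $C_n$-equivariant endomorphism $y^{\otimes n}$ of $k^{\otimes_kn}\simeq k$.

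\section{Refined invariants via free nullhomotopies}\label{sec:pres}

In this section $k$ is any $\IE_\infty$-ring, and tensor products are taken over $k$.

\subsection{A presentation of $\Tr(k[1/f])$}

\numpar{Free nullhomotopies}
Let $A=k\fq x$ be the free $\IE_1$-algebra on the $\IE_0$-algebra $k\to k/x$. An $A$-module structure on an object of a $k$-linear stable $\infty$-category is the same as a nullhomotopy of $x$ on that object. The cotangent complex of $A$ is the free bimodule on $\cofib(k\to k/x)=\Sigma k$. So \cite[Theorem 7.3.5.1]{HA} gives a cofibre sequence of bimodules
\begin{equation}\label{eq:bimod}
A\otimes\Sigma k\otimes A\longrightarrow A\otimes A\longrightarrow A\,.
\end{equation}
The map $k/xy\to k/x$ under $k$ induces $k\fq xy\to k\fq x$. This is compatible with \eqref{eq:bimod} and acts on $\Sigma k$ by $y$.

\numpar{Trace-class morphisms}\label{par:tc}
A map $X\to Y$ in a presentable symmetric monoidal $\infty$-category is \emph{trace-class} if it is induced by a map $\one\to X^\vee\otimes Y$. Let $(X_\alpha)$ be a tower whose transition maps are eventually trace-class. We need two formal facts \cite[Lemmas 2.2 and 2.14]{MW}.
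\begin{enumerate}
\item The transition maps of $(X_\alpha^\vee)$ are eventually trace-class. If $F$ is a symmetric monoidal functor, then so are those of $(F(X_\alpha))$ and $(F(X_\alpha^\vee))$, and $\indcolim F(X_\alpha^\vee)\simeq\indcolim F(X_\alpha)^\vee$.
\item In the stable case, if the tower is an idempotent pro-algebra, then for every object $N$ we have $\indcolim X_\alpha^\vee\otimes N\simeq\indcolim\underline{\Hom}(X_\alpha,N)$.
\end{enumerate}

\begin{thm}\label{thm:pres}
Let $f\in\pi_0k$. The tower $\Xx_\alpha=\Perf(k\fq f^\alpha)$ is an idempotent pro-object of $\mathrm{Cat}_k^{\mathrm{perf}}$ with eventually trace-class transition maps. For $T$ as in \ref{par:ref},
\[
\Tr(k[1/f])\simeq\indcolim_\alpha\cofib\bigl(T(\Xx_\alpha)^\vee\to\one\bigr)\,,
\]
where the maps are dual to the units.
\end{thm}

\begin{proof}
For $\Aa\in\mathrm{Cat}_k^{\mathrm{perf}}$, let $\Aa^\nil$ be the full subcategory of objects on which $f$ is nilpotent. The internal Hom $\Fun_k(\Xx_\alpha,\Aa)$ is the $\infty$-category of $k\fq f^\alpha$-modules in $\Aa$. We claim that the forgetful functors induce an equivalence
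\begin{equation}\label{eq:nil}
\colim_\alpha\Fun_k(\Xx_\alpha,\Aa)\simeq\Aa^\nil\,.
\end{equation}
Essential surjectivity is clear. For two modules $X$ and $Y$, \eqref{eq:bimod} gives fibre sequences
\[
\Hom_{k\fq f^\alpha}(X,Y)\longrightarrow\Hom_\Aa(X,Y)\longrightarrow\Hom_\Aa(\Sigma X,Y)\,.
\]
The transition maps act on the third term by $f$, which is nilpotent there. Hence the third term vanishes in the colimit, which proves \eqref{eq:nil}.

Since $f$ is nilpotent on every object of $\Fun_k(\Xx_\alpha,\Aa)$, applying \eqref{eq:nil} to these categories shows that the towers $(\Xx_\alpha\otimes\Xx_\alpha)$ and $(\Xx_\alpha)$ corepresent the same functor. This is idempotence.

By \eqref{eq:nil}, the colimit over $\beta$ of the functors $\Xx_\beta^\vee\otimes\Aa\to\Fun_k(\Xx_\beta,\Aa)$ is
\[
\Perf(k)^\nil\otimes\Aa\longrightarrow\Aa^\nil\,.
\]
This is fully faithful, because $-\otimes\Aa$ preserves fully faithful functors. It is essentially surjective, because an object killed by $f^\beta$ is a retract of its tensor product with $k/f^\beta$. Now take $\Aa=\Xx_\alpha$ and consider the identity functor. It follows that for large $\beta$ the transition functor $\Xx_\beta\to\Xx_\alpha$ comes from an object of $\Xx_\beta^\vee\otimes\Xx_\alpha$. Thus it is trace-class.

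Finally, $\Perf(k)^\nil\simeq\colim\Xx_\alpha^\vee$. By \ref{par:ref} and \ref{par:tc}(a),
\[
\Tr\bigl(\Perf(k)^\nil\bigr)\simeq\indcolim T(\Xx_\alpha^\vee)\simeq\indcolim T(\Xx_\alpha)^\vee\,.
\]
The forgetful functor $\Xx_\alpha^\vee\to\Perf(k)$ is dual to the unit. We conclude by the localisation sequence $\Perf(k)^\nil\to\Perf(k)\to\Perf(k[1/f])$.
\end{proof}

\subsection{A filtration on $\THH((k\fq x)/k)$}

\begin{prop}\label{prop:fil}
For $x\in\pi_0k$, the object $\THH((k\fq x)/k)$ has an exhaustive $S^1$-equivariant filtration $k=F_0(x)\to F_1(x)\to\cdots$, compatible with base change in $k$, with the following properties.
\begin{enumerate}
\item For $n\geq1$ we have $F_n(x)/F_{n-1}(x)\simeq\Ind_{C_n}^{S^1}(k\otimes S^{\rho_n})$. The map $k\fq xy\to k\fq x$ respects the filtrations, and on this graded piece it is induced by multiplication with $N_n(y)$.
\item The underlying $k$-module of $F_n(1)$ is $\Sigma^{2\lceil n/2\rceil}k$.
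\item For all $d\geq1$, the product of $N_d(x)^2$ with $F_n(x)\to F_{n+2d}(x)$ is null as a map of $k$-modules with $C_d$-action.
\end{enumerate}
\end{prop}

\begin{proof}
We work in ascendingly filtered $k$-modules. Let $\one(j)$ be the unit shifted to start in degree $j$, and let $\tau\colon\one(1)\to\one$ be the canonical map. Let $A$ be the free $\IE_1$-algebra on the $\IE_0$-algebra $\one\to\cofib(x\tau)$. Let $F_n(x)$ be the $n$-th stage of $\THH(A)$.

The colimit and the associated graded are symmetric monoidal and preserve colimits. So $A$ has colimit $k\fq x$, and its associated graded is the tensor algebra on $W=\Sigma k$ in weight one. The weight $n$ part of $\THH$ of this tensor algebra is $\Ind_{C_n}^{S^1}W^{\otimes n}$, naturally in $W$ \cite[Proposition 5.5]{AF}. Since $k\fq xy\to k\fq x$ acts on $W$ by $y$, we get (a).

The filtered version of \eqref{eq:bimod} reads
\begin{equation}\label{eq:filbimod}
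\Sigma(A\otimes A)(1)\longrightarrow A\otimes A\longrightarrow A\,.
\end{equation}
For (b) we may assume $k=\IS$. As $x=1$, the map $\tau$ is null on $A$. So the stages of $A$ satisfy $\Sigma^n\IS\simeq A_n\oplus\Sigma A_{n-1}$. By induction, $A_n\simeq\Sigma^n\IS$ for even $n$ and $A_n\simeq0$ for odd $n$. By \eqref{eq:filbimod} we have $F_n(1)\simeq\cofib(\Sigma A_{n-1}\to A_n)$, and (b) follows.

For (c), note that $x\tau$ is null on the free bimodule $A\otimes A$, since it kills the generator. By \eqref{eq:filbimod}, the map $(x\tau)^2\colon A(2)\to A$ is null as a map of bimodules. For a bimodule $P$, consider $\THH(A;P^{\otimes_Ad})$ with its $C_d$-action, as in \cite{KMN}. It is the realisation of
\[
[q]\longmapsto(P\otimes A^{\otimes q})^{\otimes d}\,,
\]
where $C_d$ permutes the $d$ blocks. For $P=A$ this is the edgewise subdivision of the cyclic bar construction, so it gives $\THH(A)$ with the restricted action. The functor sends $0$ to $0$, and hence null maps to null maps. It sends $(x\tau)^2\otimes\mathrm{id}_A$ to $((x\tau)^2)^{\otimes d}\otimes\mathrm{id}_{\THH(A)}=N_d(x)^2\tau^{2d}$. This proves (c).
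\end{proof}

\section{Refined $\TC^-$ over admissible rings}\label{sec:comp}

From now on $k$ is admissible, unless we say otherwise.

\subsection{Modules of fractions}

Let $\Pp$ consist of $1$ and the prime powers. Put $\Phi_1=t$ and $\Phi_{p^j}=[p^j]/[p^{j-1}]$ for $j\geq1$. Indices $d$ will always run through $\Pp$.

\begin{lem}\label{lem:reg}
Let $p$ be a prime.
\begin{enumerate}
\item Each $\Phi_d$ is a non-zerodivisor on $R$, $R/p$ and $R/(p,v_1)$. The ring $R/\Phi_d$ is $\Z$-torsion free, and $v_1$ acts injectively on $R/(p,\Phi_d)$.
\item For $j\geq1$ we have $\Phi_{p^j}\equiv p\bmod[p^{j-1}]$ and $(p,\Phi_{p^j})^2\subseteq(p,[p^j])$. Moreover, $\Phi_{p^j}$ is a unit modulo every prime other than $p$.
\item The $\Phi_d$ are pairwise comaximal in $R_\Q$, and $[n]\doteq\prod_{d\mid n}\Phi_d$ in $R$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $[p](t)=v_1t^p+\cdots$ modulo $p$ and $[p](t)=v_2t^{p^2}+\cdots$ modulo $(p,v_1)$. So in each of the three rings in (a), the lowest coefficient of $\Phi_d$ is a non-zerodivisor. The rest of (a) follows because a regular sequence $(u,w)$ can be reversed when $w$ is a non-zerodivisor.

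The congruence in (b) holds since $[p](s)/s\equiv p\bmod s$. It gives $\Phi_{p^j}^2\equiv p\Phi_{p^j}\bmod[p^j]$, and it shows that $\Phi_{p^j}$ has constant term $p$. This proves (b).

By (b), the ideal $(\Phi_{p^i},\Phi_{p^j})$ contains $p$ for $i<j$, and the $\Phi_d$ belonging to different primes are comaximal in $R$. Thus the series $[p^j]/t$, for $p^j$ the exact power of $p$ in $n$, are pairwise comaximal divisors of $[n]/t$. Their product divides $[n]/t$, and the quotient has constant term $1$.
\end{proof}

\numpar{Norms}
We have $\pi_*k^{hC_n}=R/[n]$. For $n'\mid n$, the transfer from $C_{n'}$ is multiplication by $[n]/[n']$ \cite[Proposition 4.2]{Qui}. Let $\varphi_d(x)$ be the image of $N_d(x)$ in $R/\Phi_d$. Norms are multiplicative, and additive modulo transfers from proper subgroups. So $\varphi_d\colon\pi_0k\to R/\Phi_d$ is a ring homomorphism. For $d\mid n$, restriction to $C_d$ gives
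\begin{equation}\label{eq:norm}
N_n(x)\equiv\varphi_d(x)^{n/d}\mod\Phi_d\,.
\end{equation}

\numpar{Denominators}
Put $e_n=[n]$ for odd $n$ and $e_n=[n]/[n/2]$ for even $n$. Put $D_n=e_1\cdots e_n$, a divisor of $[n]!$. Let $\nu_d(n)$ be the number of odd integers in $[1,n/d]$, so that $\nu_d(n)\geq\frac12\fl{n/d}$. By Lemma \ref{lem:reg}(c),
\[
e_n\doteq\prod_{d\mid n,\ n/d\text{ odd}}\Phi_d\,,\qquad
D_n\doteq\prod_d\Phi_d^{\nu_d(n)}\,,\qquad
[n]!\doteq\prod_d\Phi_d^{\fl{n/d}}\,.
\]
Let $K=\bigcup_nD_n^{-1}R$ be the localisation of $R$ at all $\Phi_d$. Finally, put
\[
M^{(n)}(x)=\pi_*F_n(x)^{hS^1}\qquad\text{and}\qquad M(x)=\colim_nM^{(n)}(x)\,.
\]

\begin{prop}\label{prop:frac}
Let $x\in\pi_0k$ be such that $\varphi_d(x)$ is a non-zerodivisor in $R/\Phi_d$ for all $d$. Then $M(x)$ is naturally an $R$-submodule of $K$ containing $M^{(0)}(x)=R$, and the following hold.
\begin{enumerate}
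\item $M^{(n)}(x)=M(x)\cap D_n^{-1}R$. The quotient $M^{(n)}(x)/M^{(n-1)}(x)$ is isomorphic to $R/e_n$, and its image in $D_n^{-1}R/D_{n-1}^{-1}R$ is generated by $N_n(x)/D_n$.
\item $K/M(x)$ has an exhaustive ascending filtration with graded pieces of the form $R/(\Phi_d,\varphi_d(x))$.
\item $\varphi_d(x)^2M(x)\subseteq\Phi_dM(x)$ for all $d$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $(\Ind_{C_n}^{S^1}Z)^{hS^1}\simeq\Sigma Z^{hC_n}$. For odd $n$, the representation $\rho_n$ is the sum of a trivial line and a complex representation. By the Thom isomorphism, the $n$-th graded piece in Proposition \ref{prop:fil} then has fixed points $\Sigma^{n+1}k^{hC_n}$. For even $n$ there is also a sign representation, and we get $\Sigma^n$ of the cofibre of the transfer $k^{hC_{n/2}}\to k^{hC_n}$. In both cases the homotopy is an even shift of $R/e_n$. So for any $x$ we have short exact sequences
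\[
0\longrightarrow M^{(n-1)}(x)\longrightarrow M^{(n)}(x)\longrightarrow R/e_n\longrightarrow0\,.
\]

By Proposition \ref{prop:fil}(b), each $M^{(n)}(1)$ is free of rank one. Hence $M^{(n-1)}(1)\to M^{(n)}(1)$ is multiplication by $e_n$ up to a unit. Thus $M^{(n)}(1)=D_n^{-1}R$ and $M(1)=K$.

The map $k\fq x\to k\fq1$ induces a filtered map $M(x)\to K$, which acts on $R/e_n$ by $N_n(x)$. Filter $R/e_n$ by copies of $R/\Phi_d$. Then \eqref{eq:norm} shows that $N_n(x)$ is injective on $R/e_n$, and that its cokernel is a finite extension of modules $R/(\Phi_d,\varphi_d(x))$. The snake lemma now gives the embedding, (a) and (b).

Since $M^{(n)}(x)\subseteq K$ has no $[d]$-torsion, the Gysin sequence gives $\pi_*F_n(x)^{hC_d}=M^{(n)}(x)/[d]$. So Proposition \ref{prop:fil}(c) says that $N_d(x)^2$ kills $M(x)/[d]$. This implies (c).
\end{proof}

\subsection{Explicit generators}

Fix a squarefree integer $m\geq2$. Since $\varphi_d(m^\alpha)=m^\alpha$, Proposition \ref{prop:frac} applies to
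\[
M_\alpha:=M(m^\alpha)\subseteq K\,.
\]
It shows that $K/M_\alpha$ is $m$-power torsion, so $M_\alpha$ is invisible rationally. We therefore deform $m$.

\numpar{An auxiliary variable}
The $\IE_\infty$-ring $k'=k[a]=k\otimes\Sigma^\infty_+\mathbb N$ is again admissible. Let $R'=k_*[a][[t]]$ and $K'$ be the associated rings. Put $x=m+a$ and $x_d=m+a^d$. The element $a$ comes from a discrete commutative monoid, so $N_d(a)=a^d$. Therefore $\varphi_d(x)=x_d$.

As $x_d\in\Z[a]$ is monic, $R'/x_d^\alpha$ is finite free over $R$. Hence $(\Phi_d,x_d^\alpha)$ is a regular sequence in $R'$ with $\Z$-torsion free quotient. By Proposition \ref{prop:frac}(b), $K'/M(x^\alpha)$ is $\Z$-torsion free. In other words,
\begin{equation}\label{eq:sat}
M(x^\alpha)=K'\cap M(x^\alpha)_\Q\,.
\end{equation}

\begin{lem}\label{lem:rat}
The $R'_\Q$-module $M(x^\alpha)_\Q$ is generated by $1$ and the fractions $x_d^{\alpha(2j-1)}\Phi_d^{-j}$ for $d\in\Pp$ and $j\geq1$. For $g\in R'$ we have $g/D_n\in M(x^\alpha)$ if and only if, for every $d$, the element $g$ lies in the ideal
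\[
\bigl(x_d^{\alpha u}\Phi_d^w\ \big|\ u,w\geq0,\ u+2w\geq2\nu_d(n)-1\bigr)\subseteq R'_\Q\,.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:reg}(c) we have $K'_\Q/R'_\Q=\bigoplus_dR'_\Q[\Phi_d^{-1}]/R'_\Q$, and every submodule decomposes accordingly. Fix $d$ and put $X=x_d^\alpha$. Let $P^j$ consist of the elements in the $d$-component of $M(x^\alpha)_\Q/R'_\Q$ that have a pole of order at most $j$.

For $n=(2j-1)d$ we have $\nu_d(n-1)=j-1$ and $\nu_d(n)=j$. By Proposition \ref{prop:frac}(a), $P^{j-1}$ and $P^j$ are the $d$-components of the filtration steps $n-1$ and $n$. Using \eqref{eq:norm}, we see that $P^j/P^{j-1}$ is generated by an element with leading term $X^{2j-1}\Phi_d^{-j}$.

For $j=1$ this says $X/\Phi_d\in M(x^\alpha)_\Q$. By Proposition \ref{prop:frac}(c), the module $M(x^\alpha)$ is stable under multiplication by $X^2/\Phi_d$. So the fractions $X^{2j-1}\Phi_d^{-j}$ themselves lie in $M(x^\alpha)_\Q$. By induction on $\nu$, those with $j\leq\nu$ generate $P^\nu$. This proves the first claim. The second follows from \eqref{eq:sat} on multiplying $P^{\nu_d(n)}$ by $\Phi_d^{\nu_d(n)}$.
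\end{proof}

\begin{prop}\label{prop:gen}
There are elements $\gamma_n\in R$ of degree $0$, for $n\geq1$, such that the following hold for all $\alpha\geq1$ and all $d$.
\begin{enumerate}
\item $M_\alpha=R+\sum_{n\geq1}R\cdot\gamma_n^\alpha/D_n$.
\item $\gamma_n\in(m,\Phi_d)^{\nu_d(n)}$.
\item If $p\mid m$ and $r\geq3$ is a power of $p$, then $\gamma_r\doteq\Phi_r$ in $R/p$.
\item $m^\alpha/\Phi_d\in M_\alpha$ and $M_{2\alpha}\cdot M_\alpha\subseteq M_\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
The $\IE_\infty$-map $k'\to k$ with $a\mapsto0$ induces maps $M(x^\alpha)\to M_\alpha$, compatible with $K'\to K$. They are surjective, because they are so on graded pieces. By Proposition \ref{prop:frac}(a) we can choose $\Gamma_n\in R'$ of degree $0$ with
\[
\Gamma_n/D_n\in M(x)\qquad\text{and}\qquad\Gamma_n\equiv N_n(x)\bmod e_n\,.
\]
Let $\gamma_n$ be the image of $\Gamma_n$ in $R$.

(a) Fix $d$ and put $\nu=\nu_d(n)$. By Lemma \ref{lem:rat}, $\Gamma_n$ is an $R'_\Q$-linear combination of monomials $x_d^u\Phi_d^w$ with $u+2w\geq2\nu-1$. So $\Gamma_n^\alpha$ is a combination of monomials with $u+2w\geq\alpha(2\nu-1)$. These satisfy $\fl{u/\alpha}+2w\geq2\nu-1$. By Lemma \ref{lem:rat} again, $\Gamma_n^\alpha/D_n\in M(x^\alpha)$.

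Since $\Gamma_n^\alpha\equiv N_n(x^\alpha)\bmod e_n$, this element generates the $n$-th graded piece of $M(x^\alpha)$. So these elements and $1$ generate $M(x^\alpha)$. Now put $a=0$.

(b) The inequality $u+2w\geq2\nu-1$ implies $u+w\geq\nu$. Thus $\Gamma_n\in(x_d,\Phi_d)^\nu R'_\Q$. The ring $R'/(x_d,\Phi_d)^\nu$ is $\Z$-torsion free, being an extension of free $R'/(x_d,\Phi_d)$-modules. Hence $\Gamma_n\in(x_d,\Phi_d)^\nu$. Again put $a=0$.

(c) As $\Phi_r$ divides $e_r$, we can write $\gamma_r=m+\Phi_rg$. As $\nu_1(r)\geq2$, part (b) shows that the constant term $m+pg(0)$ of $\gamma_r$ is divisible by $m^2$. So $g(0)\equiv-m/p\bmod p$. This is a unit modulo $p$, because $m$ is squarefree.

(d) Lemma \ref{lem:rat} and \eqref{eq:sat} give $x_d^\alpha/\Phi_d\in M(x^\alpha)$. The generators of $M(x^{2\alpha})_\Q$ in Lemma \ref{lem:rat} are polynomials over $R'$ in the fractions $x_d^{2\alpha}/\Phi_d$. These fractions preserve $M(x^\alpha)$ by Proposition \ref{prop:frac}(c). By \eqref{eq:sat} we get $M(x^{2\alpha})M(x^\alpha)\subseteq M(x^\alpha)$. Put $a=0$ once more.
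\end{proof}

\subsection{Comparison with the ideals $J_{n,\beta}$}

The elements $\gamma_n$ depend on choices. We now eliminate them. Write $J_{n,\beta}=J_{n,\beta}(m)$ and put
\[
W_\beta=R+\sum_{n\geq1}\frac1{[n]!}J_{n,\beta}\subseteq K\,.
\]

\begin{prop}\label{prop:cofinal}
We have $M_{4\beta}\subseteq W_\beta$ for all $\beta$. Conversely, every $M_\alpha$ contains some $W_\beta$.
\end{prop}

\begin{proof}
Let $p\mid m$ and $d=p^i$. Proposition \ref{prop:gen}(b) and Lemma \ref{lem:reg}(b) give
\[
\gamma_n^{4\beta}\in(p,\Phi_d)^{2\beta\fl{n/d}}\subseteq(p,[d])^{\beta\fl{n/d}}\,.
\]
So $\gamma_n^{4\beta}\in J_{n,\beta}$. Since $D_n$ divides $[n]!$, the first inclusion follows.

For the converse, fix $\alpha$ and $n$. We must show $J_{n,\beta}\subseteq[n]!M_\alpha$ for some $\beta$ that does not depend on $n$.

\emph{Step 1: reduction to height one.} Let $\Lambda\subseteq K$ be the subring generated by $M_{2\alpha}$. By Proposition \ref{prop:gen}(d), $M_\alpha$ is a $\Lambda$-module containing $\Lambda$. We must show that $J_{n,\beta}$ maps to zero in the ring
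\[
\bar\Lambda=\Lambda/(\Lambda\cap[n]!M_\alpha)\,.
\]
This ring embeds into $K/[n]!M_\alpha\cong K/M_\alpha$. By Proposition \ref{prop:frac}(b), the latter has a filtration with graded pieces $R/(p,\Phi_d)$ for $p\mid m$. So $\bar\Lambda=\prod_{p\mid m}\bar\Lambda_p$, where $p$ is nilpotent in $\bar\Lambda_p$. By Lemma \ref{lem:reg}(a), $\bar\Lambda_p$ embeds into $\bar\Lambda_p[v_1^{-1}]$.

It therefore suffices to show $J_{n,\beta}\Omega=0$ for every local ring $\Omega$ of $\bar\Lambda_p[v_1^{-1}]$. In $\Omega$, the $\Phi_d$ belonging to other primes are units. By Proposition \ref{prop:gen}(a) and (d), for all $d$ and $r$ we have
\begin{equation}\label{eq:Omega}
[n]!=0\,,\qquad p^{2\alpha}\in\Phi_d\Omega\,,\qquad\gamma_r^{2\alpha}\in D_r\Omega\,.
\end{equation}

\emph{Step 2: a uniform nilpotence bound.} Let $i\geq0$ be minimal such that $s=[p^i]$ is not a unit in $\Omega$. It exists because $[n]!=0$. Modulo $p$, the series $[p](z)$ is $z^p(v_1+z(\cdots))$, and $v_1$ is a unit in the local ring $\Omega$. By induction on $l\geq1$ we get
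\[
[p^{i+l}]\doteq s^{p^l}\qquad\text{and}\qquad\Phi_{p^{i+l}}\doteq s^{(p-1)p^{l-1}}\qquad\text{in }\Omega/p\,.
\]
Put $c=4\alpha+1$, $r=p^{i+c}$ and $N=2\alpha(p-1)p^{c-1}$. By Proposition \ref{prop:gen}(c) we have $\gamma_r^{2\alpha}\doteq s^N$ in $\Omega/p$. On the other hand, $\nu_{p^{i+l}}(r)\geq\frac12p^{c-l}$ for $1\leq l\leq c$. So in $\Omega/p$ the element $D_r$ is divisible by a power of $s$ with exponent at least
\[
\sum_{l=1}^c\tfrac12p^{c-l}(p-1)p^{l-1}=\tfrac c2(p-1)p^{c-1}>N\,.
\]
By \eqref{eq:Omega}, $s^N\in s^{N+1}\Omega+p\Omega$. As $s$ lies in the maximal ideal, $s^N\in p\Omega$. Note that $N$ depends only on $p$ and $\alpha$.

\emph{Step 3: conclusion.} By Step 2 and \eqref{eq:Omega}, $(p,s)^{2\alpha N}\Omega\subseteq\Phi_d\Omega$ for all $d$. The $\Phi_{p^l}$ with $l<i$ are units in $\Omega$. So up to a unit, $[n]!$ is a product of
\[
\sum_{l\geq i}\fl{n/p^l}\leq2\fl{n/p^i}
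\]
factors $\Phi_d$. Hence $(p,s)^{4\alpha N\fl{n/p^i}}\Omega\subseteq[n]!\,\Omega=0$. Since $J_{n,\beta}\subseteq(p,s)^{\beta\fl{n/p^i}}$, we may take for $\beta$ the maximum of $4\alpha N$ over the primes $p\mid m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{prop}\label{prop:coeff}
For every $t$-complete $k^{hS^1}$-module $N$ there is a natural short exact sequence of ind-modules
\begin{multline*}
0\longrightarrow\indcolim_\beta\Ext^1_R(W_\beta/R,\pi_*N)\longrightarrow\pi_*\bigl(N\otimes\TCr(k[1/m]/k)\bigr)\\
\longrightarrow\indcolim_\beta\Hom_R(W_\beta/R,\pi_{*-1}N)\longrightarrow0\,.
\end{multline*}
\end{prop}

\begin{proof}
Put $Q_\alpha=\colim_n(F_n(m^\alpha)/k)^{hS^1}$. Its $t$-completion is the cofibre of the unit map $k^{hS^1}\to\TC^-((k\fq m^\alpha)/k)$. So Theorem \ref{thm:pres} and \ref{par:tc}(b) give
\[
N\otimes\TCr(k[1/m]/k)\simeq\indcolim_\alpha\Sigma\Hom_{k^{hS^1}}(Q_\alpha,N)\,.
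\]
The module $\pi_*Q_\alpha=M_\alpha/R$ has an exhaustive ascending filtration with graded pieces $R/e_n$. Hence it has projective dimension at most one, and the universal coefficient sequence gives the claim with $M_\alpha$ in place of $W_\beta$. The transition maps of the $M_\alpha$ are the inclusions in $K$, since they are $R$-linear and fix $1$. Now apply Proposition \ref{prop:cofinal}.
\end{proof}

In particular, take $k=\MU$ and $N=E^{hS^1}$ for an $\MU$-module $E$. Since the presentation of Theorem \ref{thm:pres} is compatible with base change, Proposition \ref{prop:coeff} then describes the $S^1$-fixed points of $E\otimes\THHr(\IS[1/m])$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $N=k^{hS^1}$ in the preceding proof. The Hom term vanishes, because every element of $M_\alpha/R$ is killed by some $D_n$. For the same reason $\mathrm{RHom}_R(M_\alpha/R,K)=0$. So $\TCr(k[1/m]/k)$ is even, and its homotopy is the ind-object formed by
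\[
B_\alpha^*=\Ext^1_R(M_\alpha/R,R)=\Hom_R(M_\alpha/R,K/R)\,.
\]
We normalise signs so that the unit corresponds to the inclusion.

The module $K/R$ is $\Z$-torsion free and $(M_\alpha)_\Q=K_\Q$. So $B_\alpha^*$ embeds into the endomorphism ring of $(K/R)_\Q$. The submodule of $(K/R)_\Q$ killed by $[n]!$ is free of rank one over $R_\Q/[n]!$, and these submodules exhaust it. Hence the endomorphism ring is $\Hh$, and
\[
B_\alpha^*=\{f\in\Hh\mid f\cdot(M_\alpha/R)\subseteq K/R\}\,.
\]
For $g\in R$, the condition $f\cdot g/[n]!\in K/R$ means $gf_n\in R/[n]!$. So replacing $M_\alpha$ by $W_\beta$ in this formula gives $\Bb_{m,\beta}$. By Proposition \ref{prop:cofinal}, we get $\indcolim B_\alpha^*\cong\indcolim\Bb_{m,\beta}$.

To identify the product, we show that every $R$-linear map $B_\alpha^*/R\to\Hh$ is zero. The source is $E=\Ext^1_R(M_\alpha,R)$. By Proposition \ref{prop:gen}(d), the fraction $m^{2\alpha}/\Phi_d$ acts on $M_\alpha$, and so $m^{2\alpha}E\subseteq\Phi_dE$ for all $d$. Thus for each $n$ some power of $m$ multiplies $E$ into $[n]!E$. It follows that $\Hom_R(E,R_\Q/[n]!)=0$, as required.

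The product on homotopy groups is given by $R$-bilinear maps $\mu\colon B_\alpha^*\times B_\alpha^*\to B_{\alpha'}^*\subseteq\Hh$ with $\mu(1,f)=f$. For fixed $f$, the map $g\mapsto\mu(g,f)-gf$ factors through $B_\alpha^*/R$, so it vanishes. Thus $\mu$ is the product of $\Hh$.

The same vanishing shows that the maps induced by $k[1/m]\to k[1/m']$ are compatible with the embeddings into $\Hh$. The assertion for $k\otimes\Q$ follows by taking the filtered colimit over $m$.
\end{proof}

\section{Support and descent}\label{sec:geom}

\subsection{Proof of Theorem \ref{thm:supp}}

In this subsection $m=p$ is a prime and $s_i=[p^i]$.

\numpar{Points and support}\label{par:supp}
Let $L$ be a field, complete for a non-trivial real valuation $v$ with $v(p)>0$. A ring map $k_*\to\Oo_L$ and an element of the maximal ideal, taken as the image of $t$, define a ring map $R\to\Oo_L$. We call such a map a \emph{point}.

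In view of Proposition \ref{prop:coeff}, we define the fibre of $\TCr(k[1/p]/k)$ at this point to be
\[
\colim_\beta\Ext_R^1(W_\beta/R,\Oo_L)\otimes_{\Oo_L}L\,.
\]
It has a unit, namely the image of $1\in\Oo_L$ under the connecting map. The point lies in the \emph{support} if the unit is non-zero. Equivalently, for all $\beta$, every $R$-linear map $W_\beta\to\Oo_L$ sends $1$ to $0$.

\begin{lem}\label{lem:extend}
In each of the following cases, the ring map $R\to O$ extends to an $R$-linear map $W_\beta\to O$ for large $\beta$.
\begin{enumerate}
\item $O=R/(p,v_1)$.
\item $p$ is a non-zerodivisor in the Jacobson radical of $O$, and there are $i\geq0$ and $c\geq1$ with $s_i\in p^2O$ and $p^c\in s_iO$.
\item $O=R/(p,s_i)$ for some $i\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
In cases (a) and (b) it suffices to show that each $[n]!$ is a non-zerodivisor in $O$, and that $J_{n,\beta}O\subseteq[n]!O$ for some $\beta$ independent of $n$. Let $p^j\leq n<p^{j+1}$. In both cases $[n]!\doteq\prod_{l\leq j}\Phi_{p^l}^{\fl{n/p^l}}$ in $O$.

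(a) The $\Phi_d$ are non-zerodivisors by Lemma \ref{lem:reg}(a). In $O$, the element $s_{l-1}^{p^2}$ divides $s_l$. Put $P_0=s_0$ and $P_l=P_{l-1}^ps_l$. Since $2p\leq p^2$, induction shows that $P_l$ divides $s_l^2$. Now $[n]!$ divides $P_j^p$, hence $s_j^{2p}$. As $J_{n,\beta}O\subseteq s_j^\beta O$, we may take $\beta=2p$.

(b) For $l\leq i$, the element $\Phi_{p^l}$ divides $s_i$ and hence $p^c$. For $l>i$ we have $\Phi_{p^l}\doteq p$ by Lemma \ref{lem:reg}(b). So $[n]!$ divides $p^{2cn}$, and it is a non-zerodivisor. Take $\beta=4cp^i$. If $j\geq i$, then
\[
J_{n,\beta}O\subseteq p^{\beta\fl{n/p^i}}O\subseteq p^{2cn}O\,.
\]
If $j<i$, then $J_{n,\beta}\subseteq(p,s_j)^\beta\subseteq(p^{2cn},s_j^n)$, and $[n]!$ divides both generators in $O$.

(c) Let $O'$ be the localisation of $R/(s_i-p^2)$ at the multiplicative set $1+(p)$. Since $(p,s_i)$ is a regular sequence, $p$ is a non-zerodivisor in $O'$. So (b) applies to $O'$. Compose with $O'\to O'/p=O$.
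\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:supp}]
Let $\phi\colon W_\beta\to\Oo_L$ be $R$-linear.

Suppose first that $L$ has characteristic $0$. If $[n]=0$ in $L$, then $p^{\beta n}\phi(1)=[n]!\,\phi(p^{\beta n}/[n]!)=0$. So the point lies in the support. Otherwise the $s_i$ are non-zero in $L$ and tend to $0$. Then Lemma \ref{lem:extend}(b) applies to $\Oo_L$, and the point is not in the support.

Now suppose that $L$ has characteristic $p$. If $v_1$ or some $[n]$ vanishes in $L$, then $R\to\Oo_L$ factors through a ring as in Lemma \ref{lem:extend}(a) or (c). So the point is not in the support.

In the remaining case, the $v(s_l)$ are finite and tend to infinity. Once $v(s_l)>v(v_1)$, we have
\[
v(\Phi_{p^{l+1}})=v(v_1)+(p-1)v(s_l)\,,\qquad v(s_{l+1})=v(s_l)+v(\Phi_{p^{l+1}})\,.
\]
Hence there is an $l_0$ such that $v(\Phi_{p^{l+1}})=p\,v(\Phi_{p^l})>0$ for all $l\geq l_0$. For $r=p^j$ with $j$ large, this gives $v(D_r)\geq\frac12(j-l_0)v(\Phi_r)$. On the other hand, $v(\gamma_r)=v(\Phi_r)$ by Proposition \ref{prop:gen}(c). Since $\gamma_r^{4\beta}/D_r\in M_{4\beta}\subseteq W_\beta$, we obtain
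\[
v(\phi(1))\geq v(D_r)-4\beta v(\gamma_r)\geq\bigl(\tfrac12(j-l_0)-4\beta\bigr)v(\Phi_r)\,.
\]
Letting $j\to\infty$ gives $\phi(1)=0$. So the point lies in the support.
\end{proof}

\begin{cor}\label{cor:units}
Let $\Bb=\bigcup_\beta\Bb_{p,\beta}$. Then $v_1$ and all $[n]$ are units in $\Bb/p$.
\end{cor}

\begin{proof}
Let $I=(p,v_1)$ or $I=(p,s_i)$. By Lemma \ref{lem:extend} and Proposition \ref{prop:cofinal}, the map $R\to R/I$ extends to some $M_\alpha$. Taking the degree $0$ component, we may assume that the extension is graded. So the unit vanishes in $\Ext^1_R(M_\alpha/R,R/I)$. This module equals $B_\alpha^*/IB_\alpha^*$, because $M_\alpha/R$ has projective dimension at most one. Hence $I\Bb=\Bb$. Modulo $p$, each $[n]$ is a unit multiple of some $s_i$.
\end{proof}

\subsection{Adams--Novikov descent}

For any spectrum $E$, consider the spectrum with $S^1$-action
\[
B_\alpha(E)=\Sigma\Hom_\IS\bigl(\THH(\IS\fq m^\alpha)/\IS,\,E\bigr)\,,
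\]
where $/\IS$ denotes the cofibre of the unit. By Theorem \ref{thm:pres} and base change, every $\IE_\infty$-ring $k$ satisfies $\THHr(k[1/m]/k)\simeq\indcolim_\alpha B_\alpha(k)$. For admissible $k$, write $\Bb_m(k)=\bigcup_\beta\Bb_{m,\beta}$ for the ring of Theorem \ref{thm:main}.

\begin{cor}\label{cor:descent}
\leavevmode
\begin{enumerate}
\item We have $\THHr(\IS[1/m])\simeq\indcolim_\alpha\Tot B_\alpha(\MU^{\otimes(\bullet+1)})$. In cosimplicial degree $s$,
\[
\colim_\alpha\pi_*B_\alpha(\MU^{\otimes(s+1)})^{hS^1}\cong\Bb_m(\MU^{\otimes(s+1)})\,.
\]
\item For every prime and every height $h$, there is a strongly convergent spectral sequence
\[
E_1^{s,*}=\Bb_m\bigl(E_h^{\otimes(s+1)}\bigr)\ \Longrightarrow\ \colim_\alpha\pi_{*-s}B_\alpha(L_h\IS)^{hS^1}\,,
\]
which has a horizontal vanishing line on a finite page.
\end{enumerate}
\end{cor}

\begin{proof}
The tensor powers of $\MU$ and of $E_h$ are even and Landweber exact, so Theorem \ref{thm:main} applies to them. Part (a) follows because $B_\alpha(-)$ preserves limits and $\IS\simeq\Tot\MU^{\otimes(\bullet+1)}$.

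By the theorem of Hopkins and Ravenel, the Tot tower of $E_h^{\otimes(\bullet+1)}$ converges to $L_h\IS$ nilpotently: in the tower of fibres, all composites of some fixed length are null (see \cite[\S\S3--4]{Mat}). This property is preserved by the exact functor $E\mapsto\colim_\alpha B_\alpha(E)^{hS^1}$, which gives (b).
\end{proof}

\end{document}
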